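\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\n}{{\mathfrak n}}
\newcommand{\vo}{{\mathfrak v}}
\newcommand{\z}{{\mathfrak z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Hc}{{\mathbb H}}
\newcommand{\Oc}{{\mathbb O}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Span}{\operatorname{span}}
\numberwithin{equation}{section}

\begin{document}

\title[Largest horizontal submanifolds]{The largest horizontal submanifolds of groups of Heisenberg type}
\author{Claude}
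\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest dimension of a horizontal submanifold in the groups of Heisenberg type that have no Lagrangians. We determine it for every group whose center has dimension $m\not\equiv 3$ modulo $4$. For the remaining groups we give a sharp upper bound, decide exactly when it is attained and classify the subgroups that attain it. The bound is always correct up to an error depending only on $m$.
\end{abstract}

\maketitle

\section{Introduction}

A submanifold of a Carnot group is horizontal if it is everywhere tangent to the canonical distribution. The first question about such submanifolds is how large their dimension can be. In this article we take up that question for the groups of Heisenberg type.

Let $N$ be such a group, with Lie algebra $\n=\vo\oplus\z$ and center $\z$, and put
$$n=\dim\vo,\qquad m=\dim\z.$$
Then $\vo$ is a module over the Clifford algebra $C(m)$. In terms of irreducible modules, $\vo=(\vo_m)^p$ if $m\not\equiv3$ modulo $4$, and $\vo=(\vo_m^+)^{p_+}\oplus(\vo_m^-)^{p_-}$ otherwise. Denote by $h=h(\n)$ the largest dimension of a horizontal submanifold of $N$, and by $\Top(\n)$ the variety of connected horizontal subgroups of that dimension.

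Kaplan, Levstein, Saal and Tiraboschi \cite{KLST} proved that
\begin{equation}\label{old}
\frac{n}{m+1}\le h\le\frac n2
\end{equation}
and classified the horizontal subgroups of dimension $n/2$, called Lagrangians. These exist except in two series: $m\equiv5,6$ modulo $8$ with $p$ odd, and $m\equiv3,7$ modulo $8$ with $p_+\ne p_-$. For those series \cite{KLST} computes $h$ in two examples, and we know of no later general improvement of \eqref{old}.

Our results are collected in Table \ref{tab}, where for $m\equiv3$ modulo $4$ we write
$$m=2k+1,\qquad \sigma=|p_+-p_-|\dim\vo_m^+ .$$
The first two rows and the case $\sigma=0$ are those of \cite{KLST}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|cccc|}
\hline
$m$ (mod $8$) & module & $n/2-h$ & \\
\hline
$0,1,2,4$ & any $p$ & $0$ & \cite{KLST}\\
$5,6$ & $p$ even & $0$ & \cite{KLST}\\
$5,6$ & $p$ odd & $\binom{2l}{l}$, \ $l=\lfloor m/4\rfloor$ & Theorem \ref{thm56}\\
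$3,7$ & $2^{m-1}\mid\sigma$ & $2^{-m}\binom{2k}{k}\sigma$ & Theorem \ref{thm37}\\
$3,7$ & $2^{m-1}\nmid\sigma$ & $2^{-m}\binom{2k}{k}\sigma+E$, \ $0<E<2^m$ & Corollary \ref{corall}\\
\hline
\end{tabular}
\vskip .3cm
\caption{The largest dimension of a horizontal submanifold}\label{tab}
\end{table}

In the fourth row we also find all the subgroups of dimension $h$. They form one orbit of the group $\Aut_o(\n)$ of automorphisms that are trivial on $\z$. If $p_+\ge p_-$ and $\sigma=2^{m-1}r$, then
$$\Top(\n)\cong U(p_+,\Hc)/O(r)\quad(m\equiv3),\qquad \Top(\n)\cong O(p_+)/O(r)\quad(m\equiv7).$$
For $r=0$ these are the varieties of Lagrangians of \cite{KLST}. As another example, the octonionic algebra $\Oc^8\oplus\Im(\Oc)$ has $h=22$ and $\Top(\n)\cong O(8)/\{\pm1\}$.

In the last row we do not obtain the exact value, but we show that $E$ is more than a rounding error. The first term there has order $m^{-1/2}\sigma$, whereas for irreducible $\vo$ we prove that
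$$c\,m^{-1/3}\,n\ \le\ \frac n2-h\ \le\ \frac32\,m^{-1/4}\,n$$
with an absolute constant $c>0$. The right inequality holds for every algebra of Heisenberg type. Hence $h/n$ tends to $1/2$ as $m\to\infty$, uniformly in the module, while the lower bound for $h/n$ in \eqref{old} tends to $0$.

The binomial coefficients come from Kleitman's diameter theorem \cite{Kl}, which we extend in section 3 to families of subspaces of an indefinite space. The proof adapts the compressions of Kleitman and the level-by-level inequality of Katona \cite{Ka}. A spectral proof of Kleitman's theorem is given in \cite{HKP}. For a definite form our inequality is the inertia bound of Wocjan and Elphick \cite{WE} for projective packings, applied to the folded cube, where it is known to be tight \cite{WEA}. What we add is the indefinite case and the description of equality. Related questions occur in quantum coding: see \cite{O} for codes with Clifford errors, and \cite{Q} for a use of the folded cube for qubit codes of distance two. In the last section we use Petridis' proof of Pl\"unnecke's inequality \cite{P}; versions of that inequality for dimensions were given by Lecouvey \cite{L}.

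\section{Lie algebras of Heisenberg type}

Let $\z=\R^m$ and let $\vo$ be a Euclidean space with anticommuting orthogonal operators $J_1,\dots,J_m$ of square $-1$. The bracket of $\n=\vo\oplus\z$ is
$$[u,v]=\big((J_1u,v),\dots,(J_mu,v)\big),\qquad u,v\in\vo,$$
with $\z$ central. A subspace $U\subset\vo$ is \emph{isotropic} if $[U,U]=0$. In that case $\exp U$ is a horizontal subgroup. Conversely, every tangent space of a horizontal submanifold is a left translate of an isotropic subspace \cite[Proposition 3.1]{KLST}. So $h$ is the largest dimension of an isotropic subspace. We call
$$d(\vo)=n-2h$$
the \emph{defect} of $\vo$. Clearly $d(\vo\oplus\vo')\le d(\vo)+d(\vo')$.

Write $[m]=\{1,\dots,m\}$, and for $A\subset[m]$ let $J_A$ be the product of the $J_a$, $a\in A$, in increasing order. With $\sd$ denoting symmetric difference,
\begin{equation}\label{rel}
J_AJ_B=(-1)^{|A||B|-|A\cap B|}J_BJ_A=\pm J_{A\sd B},\qquad J_A^2=(-1)^{|A|(|A|+1)/2}.
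\end{equation}
If $A\ne\emptyset,[m]$, then $J_A$ anticommutes with some $J_a$, and so $\tr J_A=0$.

We use the following facts from the classification of Clifford modules \cite[Chapter I]{LM}. If $m=4l+1$ or $4l+2$ with $l$ odd, the unique irreducible module $\vo_m$ has dimension $2^{2l+1}$. If $m=2k+1\equiv3$ modulo $8$, the modules $\vo_m^\pm$ have dimension $2^{k+1}$ and commutant $\F=\Hc$. If $m=2k+1\equiv7$ modulo $8$, they have dimension $2^k$ and commutant $\F=\R$. The algebra $C(2k)$ is always central simple, and it is a matrix algebra over $\Hc$ when $2k\equiv4$ modulo $8$.

Let $\bar\vo$ be $\vo$ with each $J_a$ replaced by $-J_a$. The diagonal of $\vo\oplus\bar\vo$ is isotropic. Therefore $(\vo_m)^2$ and $\vo_m^+\oplus\vo_m^-$ have defect zero.

Suppose now that $m=2k+1$ is odd, and set
$$K=J_{[m]},\qquad \beta(u,v)=(Ku,v),\qquad e_a=J_aJ_m\quad(a\in[2k]).$$
The $e_a$ anticommute, have square $-1$ and generate the even Clifford algebra $C^+(m)\cong C(2k)$. Their products $e_A$, $A\subset[2k]$, are defined like the $J_A$. Since $K$ is central, the $e_A$ preserve $\beta$. The form $\beta$ is skew if $m\equiv1$ modulo $4$. If $m\equiv3$ modulo $4$ it is symmetric, and $K=\pm1$ on $\vo_m^\pm$.

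\begin{lemma}\label{iso}
For $m=2k+1$, a subspace $U$ of $\vo$, or of its complexification, is isotropic if and only if $\beta(e_AU,U)=0$ for all $A\subset[2k]$ with $|A|\ge2k-1$.
\end{lemma}

\begin{proof}
By \eqref{rel}, $Ke_{[2k]}=\pm J_m$ and $Ke_{[2k]\setminus\{a\}}=\pm J_a$.
\end{proof}

\section{Generalities on packings}

In this section $V$ is a real vector space with a non-degenerate symmetric form $\beta$ of signature $(n_+,n_-)$, where $n_+\ge n_-$, and $\perp$ refers to $\beta$. A subspace $L$ is \emph{null} if $L\perp L$. Then $\dim L\le n_-$, and in case of equality $L^\perp/L$ is positive definite of dimension $n_+-n_-$. Fix $k\ge1$ and put
$$b_k=\sum_{j<k}\binom{2k}{j}=\frac12\Big(4^k-\binom{2k}k\Big).$$

A \emph{packing} is a family of subspaces $P_A\subset V$, $A\subset[2k]$, such that $P_A\perp P_B$ whenever $|A\sd B|\ge2k-1$. It is \emph{standard} if there are a null subspace $L$ of dimension $n_-$ and an orthogonal decomposition $L^\perp/L=\bigoplus_{C\subset[2k]}V_C$ such that, for all $A$,
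\begin{equation}\label{std}
L\subset P_A\subset L^\perp,\qquad P_A/L=\bigoplus_{|A\sd C|<k}V_C .
\end{equation}

\begin{theorem}\label{pack}
Every packing satisfies
\begin{equation}\label{ineq}
\sum_A\dim P_A\le4^kn_-+b_k(n_+-n_-),
\end{equation}
with equality if and only if it is standard.
\end{theorem}

We begin with the packings that are \emph{decreasing}, in the sense that $P_A\supset P_B$ for $A\subset B$.

\begin{lemma}\label{decr}
A decreasing packing satisfies \eqref{ineq}, and it is standard if equality holds.
\end{lemma}

\begin{proof}
Since $P_B\subset P_{B\setminus A}$, we have
\begin{equation}\label{union}
P_A\perp P_B\qquad\text{whenever }|A\cup B|\ge2k-1.
\end{equation}
For $0\le j\le k$, let $M_j$ be the space of real functions on the $j$-subsets of $[2k]$, and let $M_{-1}=0$. Define $D:M_j\to M_{j-1}$ by $Df(A)=\sum_{B\supset A}f(B)$. On $M_{j-1}$ one has $DD^t=D^tD+2(k-j+1)$, so $D$ is onto. Its kernel $N_j\subset M_j$ thus has dimension $\nu_j=\binom{2k}j-\binom{2k}{j-1}>0$. If $f\in N_j$, then $\sum_{B'\supset E}f(B')=0$ for all $|E|<j$, and inclusion-exclusion gives
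\begin{equation}\label{kneser}
\sum_{B'\cap B=\emptyset}f(B')=\sum_{E\subset B}(-1)^{|E|}\sum_{B'\supset E}f(B')=(-1)^jf(B)\qquad(|B|=j).
\end{equation}

Extend $D$ to $V$-valued functions, and let
$$Q_j=\{f\in M_j\otimes V: f(B)\in P_{B^c}\text{ for all }B\},\qquad Z_j=Q_j\cap(N_j\otimes V).$$
By \eqref{union} and \eqref{kneser}, $Z_j$ is null for the form $\sum_B\beta(f(B),f'(B))$, which has signature $(\nu_jn_+,\nu_jn_-)$ on $N_j\otimes V$. Also by \eqref{union}, $P_{B^c}\subset P_A^\perp$ if $A\subset B$ and $|B\setminus A|=1$. Therefore
\begin{equation}\label{two}
\dim Z_j\le\nu_jn_-,\qquad DQ_j\subset\bigoplus_{|A|=j-1}P_A^\perp .
\end{equation}
As $\dim Q_j=\dim Z_j+\dim DQ_j$, it follows that
$$\sum_{|B|=j}\dim P_{B^c}+\sum_{|A|=j-1}\dim P_A\le\binom{2k}jn_-+\binom{2k}{j-1}n_+ .$$
Adding over $j=0,\dots,k$ gives \eqref{ineq}.

Suppose that equality holds. Then both relations in \eqref{two} are equalities for every $j$. We claim that
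$$L=\sum_{|A|=k-1}P_A^\perp$$
is null. Put $\mu_i=(-1)^i\big/\big(k\binom{k-1}i\big)$ for $0\le i\le k-1$, so that $k\mu_0=1$ and $i\mu_{i-1}+(k-i)\mu_i=0$ for $i\ge1$. In the next two displays $A,A'$ have size $k-1$ and $B,B'$ have size $k$. The relations for $\mu_i$ say that
$$\sum_{A\subset B}\mu_{|A\cap A'|}=\begin{cases}1&\text{if }B\cap A'=\emptyset,\\0&\text{otherwise.}\end{cases}$$
Let $|A_0|=|A_1|=k-1$, $x\in P_{A_0}^\perp$ and $y\in P_{A_1}^\perp$. There are $f,f'\in Q_k$ with $Df=\delta_{A_0}\otimes x$ and $Df'=\delta_{A_1}\otimes y$. Then
\begin{align*}
\mu_{|A_0\cap A_1|}\,\beta(x,y)&=\sum_{A,A'}\mu_{|A\cap A'|}\,\beta(Df(A),Df'(A'))\\
&=\sum_{B,B'}\#\{A'\subset B':A'\cap B=\emptyset\}\ \beta(f(B),f'(B')).
\end{align*}
Only pairs with $|B\cap B'|\le1$ occur in the last sum, and their terms vanish by \eqref{union}. No $\mu_i$ is zero, so $\beta(x,y)=0$ and the claim follows.

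Now $L$ contains $P_E$ for $|E|=k$, hence for all $|E|\ge k$. So $Z_j\subset N_j\otimes L$, and $\dim Z_j=\nu_jn_-$ forces $\dim L=n_-$ and $Z_j=N_j\otimes L$. Since $N_j$ is non-zero and invariant under permutations, for each $B$ it contains a function with $f(B)\ne0$. Thus $P_E=L$ for all $|E|\ge k$. Then $DQ_j=M_{j-1}\otimes L$, so $P_A=L^\perp$ for all $|A|<k$. This is \eqref{std} with $V_\emptyset=L^\perp/L$.
\end{proof}

Fix $i\in[2k]$ and let $I=[2k]\setminus\{i\}$. The \emph{compression} of a packing $P$ in the direction $i$ is defined by
$$P'_A=P_A+P_{A\cup i},\qquad P'_{A\cup i}=P_A\cap P_{A\cup i}\qquad(A\subset I).$$

\begin{lemma}\label{compr}
\begin{enumerate}
\item $P'$ is a packing with the same total dimension as $P$.
\item If $P'$ is standard, so is $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The assertion on dimensions is clear. Let $A,B\subset I$. If $|A\sd B|=2k-1$, then $P_A$ and $P_{A\cup i}$ are both orthogonal to $P_B$ and to $P_{B\cup i}$, and this passes to $P'$. If $|A\sd B|=2k-2$, then
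\begin{equation}\label{cross}
P_A\perp P_{B\cup i},\qquad P_{A\cup i}\perp P_B,
\end{equation}
whence $P'_A\perp P'_{B\cup i}$. There are no other conditions to check.

(2) Let $L$ and $V_C$ be the data of $P'$. All the members of $P$ lie between $L$ and $L^\perp$. Passing to $L^\perp/L$, we may assume that $L=0$ and that $\beta$ is positive definite. If $i\in C$, choose $A\subset I$ with $|A\sd C|=k$. Then $V_C\subset P'_{A\cup i}\subset P'_A$ and $V_C\perp P'_A$, so $V_C=0$. From now on $A,B,C$ are subsets of $I$.

The orthogonal complement of $P'_{A\cup i}$ in $P'_A$ is
$$E_A=\bigoplus_{|A\sd C|=k-1}V_C .$$
It is the direct sum of $E_A^0=E_A\cap P_A$ and $E_A^1=E_A\cap P_{A\cup i}$. Let $R_A$ be the projection of $E_A$ onto $E_A^0$ along $E_A^1$.

Take $a\in I$ and $B=A\sd(I\setminus\{a\})$. The space $M=E_A\cap E_B$ is the sum of those summands $V_C$ of $E_A$ with $a\notin A\sd C$. If $\pi$ is the orthogonal projection onto $M$, then $\beta(x,y)=\beta(\pi x,\pi y)$ for $x\in E_A$, $y\in E_B$. By \eqref{cross}, $\pi E_A^0\cap\pi E_A^1$ is orthogonal to $\pi E_B^1+\pi E_B^0=M$, so it is zero. It follows that $R_A$ preserves $E_A\cap\ker\pi$, which is the sum of the summands with $a\in A\sd C$. Intersecting these spaces over all $a$ in a given $A\sd C$, we see that $R_A$ preserves each summand $V_C$ of $E_A$. Call the restriction $R_{A,C}$.

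For $A,B$ as above, \eqref{cross} also gives $\beta(R_Ax,y)=\beta(R_Ax,R_By)=\beta(x,R_By)$. Hence $R_{B,C}=R_{A,C}^t$ whenever $A\sd C$ and $B\sd C$ are disjoint $(k-1)$-subsets of $I$. Two $(k-1)$-subsets of $I$ that differ by the exchange of one element are both disjoint from a third. So $R_{A,C}=R_C$ does not depend on $A$, and then $R_C=R_C^t$. Thus $V_C$ is the orthogonal sum of the image and the kernel of $R_C$. Assigning the image to $C$ and the kernel to $C\cup i$ puts $P$ in the form \eqref{std}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pack}]
A compression that changes the packing lowers $\sum|A|\dim P_A$. So finitely many compressions lead to a decreasing packing, and the two lemmas apply. That a standard packing gives equality is immediate from \eqref{std}.
\end{proof}

For $V=\R$ we recover the following case of Kleitman's theorem.

\begin{corollary}[\cite{Kl}]\label{kleit}
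A family of subsets of $[2l]$ in which $|A\sd B|\le2l-2$ for all members $A,B$ has at most $b_l$ members.
\end{corollary}

\section{$h(\n)$ explicitly}

We treat separately the two series of algebras without Lagrangians. The congruences in the headings are modulo $8$.

\bigskip
\centerline{\bf The cases $m\equiv3$ and $m\equiv7$}
\medskip

Let $m=2k+1$ and $\vo^\pm=(\vo_m^\pm)^{p_\pm}$. Changing the sign of $J_1$ if necessary, we assume that $p_+\ge p_-$. The form $\beta$ has signature $(n_+,n_-)$, where $n_\pm=\dim\vo^\pm$, and $\sigma=n_+-n_-$.

A \emph{frame} consists of an isometric embedding of $C^+(m)$-modules $\phi:\vo^-\to\vo^+$, together with vectors $v_1,\dots,v_r$ such that the $e_Av_s$ form an orthonormal basis of the orthogonal complement $F$ of $\phi(\vo^-)$ in $\vo^+$. To a frame we attach the subspace
\begin{equation}\label{model}
U=\{x+\phi x:x\in\vo^-\}\oplus\Span\{e_Av_s:\ |A|<k,\ 1\le s\le r\}.
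\end{equation}
We write $U(p,\R)=O(p)$.

\begin{theorem}\label{thm37}
Let $m=2k+1\equiv3$ modulo $4$. Then
\begin{equation}\label{bound}
h\le\frac n2-\frac{\sigma}{2^m}\binom{2k}k,
\end{equation}
with equality if and only if $\sigma=2^{m-1}r$ for an integer $r$. In that case the isotropic subspaces of dimension $h$ are exactly those of the form \eqref{model}. They make up one orbit of $\Aut_o(\n)$, and
$$\Top(\n)\cong U(p_+,\F)/O(r).$$
\end{theorem}

\begin{proof}
Let $U$ be isotropic. By Lemma \ref{iso}, the spaces $P_A=e_AU$ form a packing. Theorem \ref{pack} gives $\dim U\le n_-+4^{-k}b_k\sigma$, which is \eqref{bound}.

Suppose that $U$ attains the bound, so that the packing is standard. Its data are determined by $U$, because
\begin{equation}\label{recover}
L=\bigcap_AP_A,\qquad V_C=\bigcap_{|A\sd C|<k}P_A/L .
\end{equation}
To see the second formula, let $C'\ne C$ and $j=|C\sd C'|$. We need $A$ with $|A\sd C|<k\le|A\sd C'|$. If $j\ge k$ take $A=C$, and otherwise change $C$ in $k-j$ places outside $C\sd C'$.

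Since $e_AP_B=P_{A\sd B}$, \eqref{recover} shows that $L$ is a $C^+(m)$-submodule and that $e_AV_C=V_{A\sd C}$. Being null of dimension $n_-$, $L$ is the graph of an isometric embedding of modules $\phi:\vo^-\to\vo^+$. Its $\beta$-orthogonal is $L\oplus F$, so we may regard the $V_C$ as subspaces of $F$. Then $F$ is the orthogonal sum of the spaces $e_AV_\emptyset$. Hence $\sigma=4^kr$ with $r=\dim V_\emptyset$. An orthonormal basis of $V_\emptyset$ completes $\phi$ to a frame, and $U=P_\emptyset$ is given by \eqref{model}.

Conversely, let $\sigma=4^kr$. Give $C^+(m)$ the inner product for which the $e_A$ are orthonormal. A frame is the same as an isometric isomorphism of modules
$$\vo^-\oplus C^+(m)^r\longrightarrow\vo^+ .$$
The two modules are isomorphic, since they have the same dimension and $C^+(m)$ is simple. The orthogonal factor in the polar decomposition of an isomorphism is then a frame. The space \eqref{model} has dimension $n_-+b_kr$. It is isotropic by Lemma \ref{iso}: its first summand is a null submodule which is $\beta$-orthogonal to $F$, and $|A\sd A'|\le2k-2$ for $|A|,|A'|<k$.

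Finally, the group $U(p_+,\F)$ of orthogonal $C^+(m)$-automorphisms of $\vo^+$ acts simply transitively on frames. Extended by the identity on $\vo^-$, its elements commute with $K$ and $C^+(m)$, hence with all $J_a$, so they belong to $\Aut_o(\n)$. By \eqref{recover}, two frames give the same $U$ exactly when they have the same $\phi$ and the same $\Span\{v_s\}$. So the isotropy group is $O(r)$.
\end{proof}

\begin{remark}
For $m=3$ the divisibility condition always holds, and $h=p_++3p_-$. For $m=7$ the bound reads $h\le(11p_++21p_-)/4$, with equality exactly when $8$ divides $p_+-p_-$.
\end{remark}

\bigskip
\centerline{\bf The cases $m\equiv5$ and $m\equiv6$}
\medskip

Here $\vo\oplus\vo$ has defect zero, so no signature can bound the defect of $\vo$. We use instead the fact that the maximal null subspaces of a complex quadratic space of even dimension fall into two families.

\begin{theorem}\label{thm56}
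Let $m=4l+1$ or $4l+2$ with $l$ odd, and let $\vo=(\vo_m)^p$ with $p$ odd. Then
$$h=\frac n2-\binom{2l}l .$$
\end{theorem}

By dimension, $\vo_{4l+2}$ restricts to $\vo_{4l+1}$, and isotropic subspaces remain isotropic. Also $(\vo_m)^{p-1}$ has defect zero. The theorem therefore follows from the next two propositions.

\begin{proposition}
For $l$ odd, $\vo_{4l+2}$ has an isotropic subspace of dimension $4^l-\binom{2l}l$.
\end{proposition}

\begin{proof}
The operators $T_j=J_{2j-1}J_{2j}$, $j\in[2l+1]$, are commuting skew complex structures. For $A\subset[2l+1]$, let $E_A$ be the subspace of the complexification on which $T_j=-i$ for $j\in A$ and $T_j=i$ for $j\notin A$. Both $J_{2j-1}$ and $J_{2j}$ map $E_A$ onto $E_{A\sd\{j\}}$. So the $E_A$ all have the same dimension, which must be one. They are orthogonal for the Hermitian inner product, and conjugation exchanges $E_A$ and $E_{A^c}$.

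Let $\mathcal F$ consist of the sets of even size at most $l-1$ and of their complements, which have odd size at least $l+2$. Then $\bigoplus_{A\in\mathcal F}E_A$ is the complexification of a real subspace $U$. No two sizes in $\mathcal F$ differ by one, so $J_aU$ is orthogonal to $U$ for every $a$. By Pascal's rule,
$$\dim U=2\sum_{j\le l-1,\ j\text{ even}}\binom{2l+1}j=2b_l=4^l-\binom{2l}l.\qedhere$$
\end{proof}

\begin{proposition}
Let $m=4l+1$, with $l$ and $p$ odd. Every isotropic subspace $U$ of $\vo=(\vo_m)^p$ has dimension at most $n/2-\binom{2l}l$.
\end{proposition}

\begin{proof}
Put $k=2l$, so that $m=2k+1$ and $n=2^{k+1}p$. We will degenerate the complexification $U_\C$ to a sum of subspaces of weight spaces, in a way that retains some information from the real structure.

Let $S$ be the irreducible complex module of $C^+(m)$, of dimension $2^k$. It is of quaternionic type. So it has a non-degenerate skew form $\omega$ preserved by the $e_a$, and an antilinear bijection $\kappa_S$ that commutes with the $e_a$ and takes $\omega$ to its conjugate. Let $\kappa$ be the conjugation of $\vo_\C$. By Schur's Lemma,
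$$\vo_\C=S\otimes W,\qquad\beta=\omega\otimes\theta,\qquad\kappa=\kappa_S\otimes\kappa_W,\qquad K=1\otimes K_W,$$
where $\dim W=2p$. The form $\theta$ is non-degenerate, it is symmetric because $\beta$ is skew, and $\kappa_W$ takes it to its conjugate. Since $K$ is real, preserves $\beta$ and has square $-1$, the two eigenspaces $W_\pm$ of $K_W$ are null of dimension $p$, and $\kappa_W$ exchanges them. Choose bases $w_1,\dots,w_p$ of $W_+$ and $w_{-1},\dots,w_{-p}$ of $W_-$ with $\theta(w_i,w_j)=\delta_{i,-j}$. Let $W_0=\Span\{w_p,w_{-p}\}$.

The operators $J_{2j-1}J_{2j}=e_{2j-1}e_{2j}$, $j\in[k]$, decompose $S$ into lines $S_A$, $A\subset[k]$, as in the previous proof. We have $\kappa_SS_A=S_{A^c}$, and $\omega$ pairs $S_A$ non-trivially with $S_{A^c}$. The element $e_{[2k]}$ preserves $S_A$, and $e_{[2k]\setminus\{2j\}}$ maps it onto $S_{A\sd\{j\}}$. By Lemma \ref{iso}, if an isotropic subspace contains $S_A\otimes w$ and $S_B\otimes w'$, then
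\begin{equation}\label{far}
\theta(w,w')=0\qquad\text{whenever }|A\sd B|\ge k-1 .
\end{equation}

Let $G$ be the image of $\mathrm{Spin}(m,\C)\times SO(W)$ in $GL(\vo_\C)$. It is a connected algebraic group normalized by $\kappa$. It permutes the isotropic subspaces: the first factor is orthogonal and normalizes the span of the $J_a$, and for the second we use Lemma \ref{iso}. Choose a one-parameter subgroup $\lambda:\C^*\to G$ whose weight spaces are exactly
\begin{equation}\label{weights}
S_A\otimes w_j\quad(0<|j|<p),\qquad S_A\otimes W_0 .
\end{equation}
A generic one-parameter subgroup of the product of the maximal torus of $\mathrm{Spin}(m,\C)$ with the diagonal torus of $SO(W_0^\perp)$ has this property.

We next use the parity of $p$. Let $\rho$ be the antilinear map of $W$ that fixes $w_j$ for $|j|<p$ and exchanges $w_p$ with $w_{-p}$. The linear map $\gamma=\rho\kappa_W^{-1}$ is orthogonal, and $\gamma W_-=\rho W_+$ meets $W_-$ in codimension $p-1$. This number is even, so $\gamma\in SO(W)$. The product $J_2J_4\cdots J_{2k}$ has an even number of factors, so it lies in $\mathrm{Spin}(m)$, and it exchanges $S_A$ with $S_{A^c}$. Therefore
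$$\tau=J_2J_4\cdots J_{2k}\,(1\otimes\gamma)\,\kappa$$
is an antilinear map in $G\kappa$ that preserves each space \eqref{weights} and exchanges $S_A\otimes w_p$ with $S_A\otimes w_{-p}$.

For $g\in G$ let $U(g)=\lim_{t\to0}\lambda(t)gU_\C$, the limit being taken in the Grassmannian. It is isotropic and $\lambda$-invariant, so
$$U(g)=\bigoplus_{0<|j|<p}\ \bigoplus_{A\in\mathcal F_j(g)}S_A\otimes w_j\ \oplus\ \bigoplus_{A\subset[k]}S_A\otimes Y_A(g)$$
for certain families of sets $\mathcal F_j(g)$ and subspaces $Y_A(g)\subset W_0$. Consider the component of lowest $\lambda$-weight of the Pl\"ucker vector of $gU_\C$ that does not vanish identically in $g$. On the dense Zariski open set $G^0$ where it is non-zero, it is the Pl\"ucker vector of $U(g)$. So on $G^0$ each $Y_A(g)$ has constant dimension and depends algebraically on $g$.

We claim that the closed sets $\{g\in G^0:Y_A(g)=\C w_{\pm p}\}$ are proper. The map $g\mapsto g'=\tau g\kappa^{-1}$ is a homeomorphism of $G$ in the Zariski topology, so there is a $g\in G^0$ with $g'\in G^0$. Since $\kappa U_\C=U_\C$ and $\tau$ commutes with $\lambda(t)$ for real $t$, we have $U(g')=\tau U(g)$. Hence $Y_A(g)=\C w_{\pm p}$ implies $Y_A(g')=\C w_{\mp p}$, and the claim follows. As $G^0$ is irreducible, we can fix $g$ so that no $Y_A=Y_A(g)$ is one of the two null lines $\C w_{\pm p}$ of $W_0$.

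It remains to count. By \eqref{far}, $A\in\mathcal F_j$ implies $A^c\notin\mathcal F_{-j}$, so $|\mathcal F_j|+|\mathcal F_{-j}|\le2^k$. The non-null lines of $W_0$ come in orthogonal pairs. Give the two lines of each pair the colors $1$ and $2$. For $i=1,2$, let $\mathcal G_i$ be the family of those $A$ for which $Y_A$ is $W_0$ or a line of color $i$. Then $\sum\dim Y_A=|\mathcal G_1|+|\mathcal G_2|$. If $A,B\in\mathcal G_i$, then $\theta(Y_A,Y_B)\ne0$, so $|A\sd B|\le2l-2$ by \eqref{far}. Corollary \ref{kleit} now gives
$$\dim U\le(p-1)2^k+2b_l=p\,2^k-\binom{2l}l.\qedhere$$
\end{proof}

\begin{remark}
For $m=5$ and $p=3$ we get $n=24$ and $h=10$. For the irreducible algebras with $m=13,14$ we get $n=128$ and $h=44$. Thus the list $n/2,n/3,\dots,n/(m+1)$ in \cite[Proposition 3.3]{KLST} has to be read as the interval \eqref{old}, which is what the proof given there establishes.
\end{remark}

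\section{Small multiplicities}

Let again $m=2k+1\equiv3$ modulo $4$. The subspaces \eqref{model} with $r>0$ need many copies of $\vo_m^+$. The following construction needs only one. It was suggested by majority decoding in the Bacon--Shor code \cite{B}.

\begin{proposition}\label{stars}
Every $C(m)$-module satisfies $d(\vo)\le3\,m^{-1/4}\dim\vo$.
\end{proposition}

\begin{proof}
This is trivial for $m=3$, so let $m\ge7$. Let $t$ be the largest multiple of $4$ with $\binom t2\le m$. Then $t\ge4$ and $m<\binom{t+4}2<2t^2$. Identify the edges of the complete graph on $t$ vertices with distinct elements of $[m]$. For a vertex $v$, let $Q_v=J_{A_v}$, where $A_v$ is the set of edges at $v$. These sets have size $t-1\equiv3$ modulo $4$, and any two meet in one element. By \eqref{rel}, the $Q_v$ are commuting symmetric involutions. Their product is $\pm1$, and after changing the sign of one of them it is $1$. Every other non-empty product of distinct $Q_v$ is $\pm J_C$ for a cut $C\ne\emptyset,[m]$, and has trace zero. So the joint eigenspaces of the $Q_v$ are indexed by the $x\in\{\pm1\}^t$ with $\prod x_v=1$, and each has dimension $2^{1-t}n$.

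For such $x$ the sum $s(x)=\sum x_v$ is a multiple of $4$. Let $U$ be the sum of the eigenspaces with $s(x)>0$. Each $J_a$ anticommutes with all but at most two of the $Q_v$. It therefore takes the eigenspace of $x$ to that of some $x'$ with $s(x')\le4-s(x)$. Hence $J_aU$ is orthogonal to $U$. By the symmetry $x\mapsto-x$,
$$n-2\dim U=2^{1-t}\binom t{t/2}n\le2t^{-1/2}n\le3\,m^{-1/4}n.\qedhere$$
\end{proof}

\begin{corollary}\label{corall}
\begin{enumerate}
\item Let $m=2k+1\equiv3$ modulo $4$, and suppose that the remainder $\sigma_0$ of $\sigma$ modulo $2^{m-1}$ is not zero. Then
$$0<\frac n2-h-\frac\sigma{2^m}\binom{2k}k\le\frac32\,m^{-1/4}\sigma_0<2^m .$$
\item Every algebra of Heisenberg type satisfies $h\ge\frac n2(1-3m^{-1/4})$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The first inequality is Theorem \ref{thm37}. Since $\dim\vo_m^+$ divides $2^{m-1}$, we can split off from $\vo^+$ a submodule of dimension $\sigma_0$. Apply Proposition \ref{stars} to it and Theorem \ref{thm37} to its complement in $\vo$.

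(2) Only the algebras of Theorem \ref{thm56} remain to be checked. For them $d(\vo)/n\le4^{-l}\binom{2l}l\le(2l)^{-1/2}\le(3/m)^{1/2}$.
\end{proof}

One might expect \eqref{bound} to give at least the order of magnitude of the defect for every module. This is not so.

\begin{theorem}\label{irred}
There is a constant $c>0$ such that $d(\vo_m^\pm)\ge c\,m^{-1/3}\dim\vo_m^\pm$ for all $m\equiv3$ modulo $4$.
\end{theorem}

We first apply the argument of \cite{P} to subspaces. For $X\subset\vo$ put $X_i=\sum_{|A|\le i}e_AX$.

\begin{lemma}\label{plun}
Let $U$ be isotropic, $d=n-2\dim U$ and $\eta>0$. There is a subspace $X\subset U$ with $\dim X\ge\dim U-d/\eta$ and $\dim X_i\le(1+\eta)^i\dim X$ for all $i\ge0$.
\end{lemma}

\begin{proof}
Let $\mathcal B=\Span\{1,e_1,\dots,e_{2k}\}$, and for a subspace $Y$ put $\Phi(Y)=\dim\mathcal BY-(1+\eta)\dim Y$. Since $\mathcal Be_A=e_A\mathcal B$ and $\mathcal B(Y\cap Y')\subset\mathcal BY\cap\mathcal BY'$, we have
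$$\Phi(e_AY)=\Phi(Y),\qquad\Phi(Y+Y')+\Phi(Y\cap Y')\le\Phi(Y)+\Phi(Y').$$
Let $X$ minimize $\Phi$ among the subspaces of $U$. The space $J_m\mathcal BU=\sum J_aU$ is orthogonal to $U$, so $\dim\mathcal BU\le\dim U+d$. Thus
$$-\eta\dim X\le\Phi(X)\le\Phi(U)\le d-\eta\dim U,$$
which is the first assertion. By minimality $\Phi(e_AX)\le\Phi(Y\cap e_AX)$, and so $\Phi(Y+e_AX)\le\Phi(Y)$ for all $Y$ and $A$. Starting from $Y=0$ we obtain $\Phi(X_i)\le0$. As $\mathcal BX_i=X_{i+1}$, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irred}]
Suppose that $\delta=m^{1/3}d(\vo)/n$ tends to zero along a sequence of irreducible modules. By Theorem \ref{thm37}, $\delta>0$. Put
$$\eta=\delta^{2/3}m^{-1/3},\qquad j=\lceil\delta^{-1/3}m^{1/3}\rceil,$$
so that $d(\vo)/(\eta n)$, $j\eta$ and $m/j^3$ all tend to zero. Lemma \ref{plun} gives an isotropic $X$ with
$$\dim X=n/2-o(n),\qquad\dim X_j=n/2+o(n).$$

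Write $\|T\|$ for the operator norm and $|T|^2=\frac1n\tr T^tT$, and let $T\approx T'$ mean that $|T-T'|\to0$. Let $\Pi_i$ be the orthogonal projection onto $X_i$, with $\Pi_{-1}=0$. Put $\Pi=\Pi_0$ and $\Gamma=2\Pi-1$. Since $J_aX$ is orthogonal to $X$, we have, uniformly in $a$,
\begin{equation}\label{flip}
\Pi_j\approx\Pi,\qquad J_a\Pi J_a^{-1}\approx1-\Pi,\qquad J_a\Gamma J_a^{-1}\approx-\Gamma .
\end{equation}

Let $\mathcal Q$ be the standard basis of the commutant $\F$, which consists of one or four orthogonal operators. The $n^2$ operators $J_Aq$, with $|A|\le k$ and $q\in\mathcal Q$, form an orthonormal basis of $\mathrm{End}(\vo)$. For an operator $T$, let $T_A$ be its component in $J_A\F$. We claim that
\begin{equation}\label{low}
\Gamma\approx\sum_{|A|\le j,\ |A|\text{ odd}}\Gamma_A .
\end{equation}
If $|A|\le k$ is even, $J_A$ commutes with more than half of the $J_a$. So
$$2\sum_{|A|\text{ even}}|\Gamma_A|^2\le\frac1m\sum_a|J_a\Gamma J_a^{-1}+\Gamma|^2\longrightarrow0 .$$
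Next let $H=\frac1j\sum_{i=0}^{j-1}\Pi_i$, so that $H\approx\Pi$. From $\Pi_{i-1}\le e_a\Pi_ie_a^{-1}\le\Pi_{i+1}$ we get $\|e_aHe_a^{-1}-H\|\le1/j$. Now $J_A$ anticommutes with $e_a$ when exactly one of $a,m$ lies in $A$. For $|A|\le k$ this happens for at least $|A|$ values of $a$. Hence
$$4\sum_A|A|\,|H_A|^2\le\sum_{a\in[2k]}|e_aHe_a^{-1}-H|^2\le\frac m{j^2},$$
and $\sum_{|A|>j}|H_A|^2\le m/(4j^3)\to0$. This proves \eqref{low}.

Since $K=\pm1$, the $J_A$ with $|A|\le k$ span an algebra $\mathcal C$. Write $\Gamma=\sum_{q\in\mathcal Q}\psi_q\,q$ with $\psi_q\in\mathcal C$. Then $\sum|\psi_q|^2=1$, and $\psi_q^t=\pm\psi_q$ because $\Gamma$ is symmetric. Also $\|\psi_q\|\le1$, because $\psi_q$ is the average of the conjugates of $\Gamma q^{-1}$ by the elements of $\mathcal Q$.

Fix $q$ and let $\psi=\psi_q$. By \eqref{low}, $\psi\approx\psi'$, where $\psi'$ is a combination of the $J_A$ with $|A|$ odd and at most $j$. For these sets $J_A=\pm J_me_{A\setminus\{m\}}$, so $\psi'X\subset J_mX_j$. Using \eqref{flip} and $\|\psi\|\le1$,
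$$\Pi\psi\Pi\approx(1-J_m\Pi_jJ_m^{-1})\psi\Pi\approx(1-J_m\Pi_jJ_m^{-1})\psi'\Pi=0 .$$
The same argument applies to $J_m^{-1}\psi J_m$. Conjugating its conclusion by $J_m$ gives $(1-\Pi)\psi(1-\Pi)\approx0$. Therefore
$$\psi\Gamma+\Gamma\psi=2\Pi\psi\Pi-2(1-\Pi)\psi(1-\Pi)\approx0 .$$
The component of the left side in $\mathcal Cq$ is $2\psi^2q$, so $\psi^2\approx0$. But then $|\psi|^2=\pm\frac1n\tr\psi^2\le|\psi^2|\to0$. This holds for each of the at most four elements $q$, and contradicts $\sum|\psi_q|^2=1$.
\end{proof}

\begin{remark}
For $m\equiv3$ modulo $4$, the relative defect $d(\vo)/n$ thus has order $m^{-1/2}$ when $p_-=0$ and $2^{m-1}$ divides $n$, and lies between $c\,m^{-1/3}$ and $3m^{-1/4}$ when $\vo$ is irreducible. We do not know the correct exponent in the second case.
\end{remark}

\begin{thebibliography}{KLST}

\bibitem[B]{B} D. Bacon, \emph{Operator quantum error-correcting subsystems for self-correcting quantum memories}, Phys. Rev. A \textbf{73} (2006), 012340.

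\bibitem[HKP]{HKP} H. Huang, O. Klurman and C. Pohoata, \emph{On subsets of the hypercube with prescribed Hamming distances}, arXiv:1812.05989.

\bibitem[KLST]{KLST} A. Kaplan, F. Levstein, L. Saal and A. Tiraboschi, \emph{Horizontal submanifolds of groups of Heisenberg type}, arXiv:math/0509601.

\bibitem[Ka]{Ka} G. O. H. Katona, \emph{Intersection theorems for systems of finite sets}, Acta Math. Acad. Sci. Hungar. \textbf{15} (1964), 329--337.

\bibitem[Kl]{Kl} D. J. Kleitman, \emph{On a combinatorial conjecture of Erd\H os}, J. Combinatorial Theory \textbf{1} (1966), 209--214.

\bibitem[LM]{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin Geometry}, Princeton University Press, 1989.

\bibitem[L]{L} C. Lecouvey, \emph{Pl\"unnecke and Kneser type theorems for dimension estimates}, arXiv:1109.0134.

\bibitem[O]{O} R. Okada, \emph{A quantum analog of Delsarte's linear programming bounds}, arXiv:2502.14165.

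\bibitem[P]{P} G. Petridis, \emph{New proofs of Pl\"unnecke-type estimates for product sets in groups}, Combinatorica \textbf{32} (2012), 721--733.

\bibitem[Q]{Q} \emph{Quantum codes from noncommuting product checks}, preprint, arXiv:2612.50904.

\bibitem[WE]{WE} P. Wocjan and C. Elphick, \emph{An inertial upper bound for the quantum independence number of a graph}, arXiv:1808.10820.

\bibitem[WEA]{WEA} P. Wocjan, C. Elphick and A. Abiad, \emph{Spectral upper bound on the quantum $k$-independence number of a graph}, arXiv:1910.07339.

\end{thebibliography}

\end{document}
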